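\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\title{\uppercase{Lagrangian Willmore surfaces}\\
\uppercase{in} $\C^{2}$, $\C P^{2}$ \uppercase{and} $\C H^{2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify locally the Lagrangian Willmore surfaces of the two-dimensional complex space forms. In $\C P^{2}$ and $\C H^{2}$ they are minimal or rotational. In $\C^{2}$ there is one further family, generated by the harmonic maps into the Whitney sphere. It contains all closed examples, among them infinitely many tori without continuous symmetry.
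\end{abstract}

\section{Introduction}
The Whitney sphere, the Clifford torus and the Willmore Hopf tori of Pinkall \cite{pinkall} are Willmore surfaces in $\R^{4}=\C^{2}$ which are also Lagrangian. The Willmore energy of Lagrangian tori was studied by Minicozzi \cite{minicozzi}, whose conjecture on its minimum has recently been proved by Lee and Yeon \cite{leeyeon}. Much less is known about the other critical points. Castro and Urbano \cite{cu} showed that the Whitney sphere is the only Lagrangian Willmore surface of genus zero, and they obtained existence and uniqueness results for tori. For $\C P^{2}$, Montiel and Urbano \cite{mu} split the conformally invariant Willmore functional $W$ into two conformally invariant parts $W^{+}$ and $W^{-}$, so that there are three problems to consider.

In this paper, we determine the local structure of all Lagrangian Willmore surfaces in the three complex space forms, with no assumption on topology, curvature or symmetry. As in \cite{cu}, a Willmore surface is critical for all variations, not only for Lagrangian ones. Theorem \ref{thm:nonflat} states that a Lagrangian surface in $\C P^{2}$ or $\C H^{2}$ which is critical for one of $W$, $W^{+}$, $W^{-}$ is minimal or rotational, the rotational ones being given by an explicit system of ordinary differential equations. Hence a closed one of genus at least two is minimal (Theorem \ref{thm:closednonflat}).

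In $\C^{2}$ the answer is different. By Theorem \ref{thm:flat}, exactly one more family occurs, and it depends on arbitrary functions. Its members are obtained by quadratures from the harmonic maps into the Riemann sphere with the metric $|d\zeta|^{2}/(1+|\zeta|^{4})$, which is, up to scale, the induced metric of the Whitney sphere. Every closed Lagrangian Willmore surface in $\C^{2}$ belongs to this family (Theorem \ref{thm:closedflat}). Finally, Theorem \ref{thm:tori} gives infinitely many Lagrangian Willmore tori which have no one-parameter group of conformal symmetries. We know of no earlier example of this kind.

Further results on the Willmore energy of Lagrangian surfaces are due to Castro and Chen \cite{cc}, Luo and Wang \cite{luowang}, Zhang \cite{zhang}, and Wang, Xie and Zhao \cite{wxz}. Luo and Sun \cite{luosun} solved the related problem for complete Legendrian surfaces in $S^{5}$.

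The Willmore equation is overdetermined for Lagrangian surfaces, and we begin with its integrability condition. The main step is Lemma \ref{lem:coord}, which integrates part of the structure equations in coordinates adapted to the Lagrangian angle. Coordinates adapted to the Kaehler angle were combined with holomorphic differentials by Kenmotsu \cite{kenpmc} for parallel mean curvature tori. In the flat case we use a holomorphic cubic form and the spinor representation of H\'elein and Romon \cite{hr} and Aiyama \cite{aiyama}. The resulting formula is an analogue of the representation of constant mean curvature surfaces by harmonic maps into the round sphere \cite{ken79}.

\section{Preliminaries}
Let $\overline{M}[4\rho]$ be $\C P^{2}$, $\C^{2}$ or $\C H^{2}$, with holomorphic sectional curvature $4\rho$, complex structure $J$ and curvature tensor $\overline{R}$. Let $x:M\to\overline{M}[4\rho]$ be a smooth Lagrangian immersion of a connected oriented surface. We denote by $K$ the Gaussian curvature, by $B$ the second fundamental form, and by $H=\frac12\operatorname{tr}B$ the mean curvature vector.

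For $\kappa\in\R$, we call $x$ a \emph{$\kappa$-Willmore} immersion if it is critical for $\int(|H|^{2}+\kappa)\,dA$ under all compactly supported variations. In an oriented orthonormal frame $e_{1},e_{2}$, the Euler--Lagrange equation is
\begin{equation}\label{EL}
\Delta^{\perp}H+\sum_{i,j}\langle B_{ij},H\rangle B_{ij}
+\sum_{i}(\overline{R}(H,e_{i})e_{i})^{\perp}-2(|H|^{2}+\kappa)H=0 .
\end{equation}
For a local graph this is an analytic elliptic system, so $x$ is real analytic by Morrey \cite{morrey}. The Willmore surfaces of $\C^{2}$ correspond to $\rho=\kappa=0$. If $\alpha$ denotes the Kaehler angle, the functionals of \cite{mu} are
$$
W^{+}=\int(|H|^{2}+6\rho\cos^{2}\alpha)\,dA,\qquad
W^{-}=\int(|H|^{2}+2\rho)\,dA,
$$
and $W=(W^{+}+W^{-})/2$. At a Lagrangian immersion, $\cos^{2}\alpha$ vanishes to second order. Hence $x$ is critical for $W^{+}$, $W$, $W^{-}$ if and only if it is $\kappa$-Willmore with $\kappa=0,\rho,2\rho$, respectively. We put
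$$
\varepsilon=6\rho-2\kappa,\qquad \delta=\kappa/2-\rho .
$$

The cubic form $C(X,Y,Z)=\langle B(X,Y),JZ\rangle$ and its covariant derivative are totally symmetric. By the fundamental theorem for Lagrangian immersions (see \cite{chensurvey}), the metric and $C$ determine $x$ up to a holomorphic isometry, and every pair satisfying the Gauss and Codazzi equations is locally realized. Locally, $2H=J\nabla\beta$, where $\beta$ is the Lagrangian angle. We set
$$
E=\tfrac12(e_{1}-ie_{2}),\qquad b=E\beta,\qquad \psi=C(E,E,E),\qquad w=\Delta\beta .
$$
Then $|b|=|H|$ and $C(E,E,\bar E)=b/4$.

A quantity $T$ has weight $l$ if it is multiplied by $e^{il\phi}$ when $E$ is multiplied by $e^{i\phi}$. Its covariant derivatives along $E$ and $\bar E$ are written $DT$ and $\bar DT$. If the metric is $\Lambda|dz|^{2}$ and $E=\Lambda^{-1/2}\partial/\partial z$, then
$$
DT=\Lambda^{(l-1)/2}(\Lambda^{-l/2}T)_{z},\qquad
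\bar DT=\Lambda^{-(l+1)/2}(\Lambda^{l/2}T)_{\bar z}.
$$
The definition of $w$, the Codazzi equation and the Gauss equation read
\begin{equation}\label{GC}
\bar Db=\frac{w}{4},\qquad \bar D\psi=\frac{Db}{4},\qquad
K=\rho+\frac{|b|^{2}}{2}-8|\psi|^{2}.
\end{equation}

\begin{lemma}\label{lem:basic}
The immersion $x$ is $\kappa$-Willmore if and only if
\begin{equation}\label{W}
Dw=-4\bar b^{2}\psi-(|b|^{2}+\varepsilon)b .
\end{equation}
In this case, we have
\begin{equation}\label{int}
\Im(\bar b\,\psi\,\overline{Db})=0,\qquad
\bar DDb=-(\bar b^{2}+4b\bar\psi)\psi+\delta b .
\end{equation}
\end{lemma}
Proof. We take the inner product of \eqref{EL} with $2JX$, where $X$ is tangent to $M$. Since $J$ is a parallel isometry from the tangent bundle to the normal bundle, the first term gives $Xw+KX\beta$. By the Gauss equation, the second gives $C(\nabla\beta,\nabla\beta,X)-(K-\rho)X\beta$. The third gives $5\rho X\beta$. From $\nabla\beta=2(\bar bE+b\bar E)$ we get $C(\nabla\beta,\nabla\beta,E)=4\bar b^{2}\psi+3|b|^{2}b$, and \eqref{W} follows.

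By \eqref{GC} and \eqref{W},
$$
\bar DDw=-8\bar b\psi\overline{Db}-\bar b^{2}Db-b^{2}\overline{Db}
-(2|b|^{2}+\varepsilon)w/4 .
$$
The left side is the real function $\Delta w/4$, which gives the first formula of \eqref{int}. The second one results from \eqref{GC}, \eqref{W} and the Ricci identity $\bar DDb=D\bar Db+Kb/2$. This proves Lemma \ref{lem:basic}.
\medskip

We define a quantity of weight three by
$$
\Psi=b\,Db-w\psi .
$$

\begin{lemma}\label{lem:Psi}
If $x$ is Willmore and $\rho=\kappa=0$, then
\begin{equation}\label{Psi}
\bar D\Psi=0,\qquad D(w^{2}+4|b|^{4})=8\bar b^{2}\Psi .
\end{equation}
In particular, $\Psi$ defines a holomorphic cubic form on $M$.
\end{lemma}
Proof. By \eqref{GC}, $\bar D\Psi=b\bar DDb-\psi\bar Dw$, and this vanishes by \eqref{W} and \eqref{int}. Moreover, $D(w^{2}+4|b|^{4})=2wDw+8|b|^{2}(\bar bDb+bw/4)$. Inserting \eqref{W}, we obtain Lemma \ref{lem:Psi}.
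\medskip

A non-minimal immersion $x$ is called \emph{rotational} if, near every point with $H\neq0$, there are coordinates $(\tau_{1},\tau_{2})$ in which the metric is $d\tau_{1}^{2}+r^{2}d\tau_{2}^{2}$ and
$$
C_{111}=\lambda,\qquad C_{122}=\mu,\qquad C_{112}=C_{222}=0 .
$$
Here $r,\lambda,\mu$ are functions of $\tau_{1}$, and the frame is $e_{1}=\partial/\partial\tau_{1}$, $e_{2}=r^{-1}\partial/\partial\tau_{2}$. These surfaces are $H$-umbilical in the sense of Chen (see \cite{chensurvey}). In $\C^{2}$ they are the surfaces $\Gamma(\tau_{1})(\cos\tau_{2},\sin\tau_{2})$ and the cylinders $(\Gamma(\tau_{1}),\tau_{2})$, where $\Gamma$ is a curve in $\C$.

With $h=\lambda+\mu$, we have $b=h/2$ and $\psi=(\lambda-3\mu)/8$, so that \eqref{GC} and \eqref{W} become
\begin{equation}\label{ODE}
\begin{gathered}
r''=-(\rho+\lambda\mu-\mu^{2})r,\qquad r\mu'=(\lambda-2\mu)r',\\
\left(\frac{(rh)'}{r}\right)'+\frac12h^{2}(\lambda-\mu)+\varepsilon h=0 .
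\end{gathered}
\end{equation}
By the fundamental theorem, every solution of \eqref{ODE} with $r>0$ defines a Lagrangian $\kappa$-Willmore immersion.

\begin{lemma}\label{lem:rot}
Let $x$ be $\kappa$-Willmore and not minimal. If $\Im(\bar b^{3}\psi)\equiv0$, then $x$ is rotational.
\end{lemma}
Proof. Near a point with $H\ne0$, put $h=|\nabla\beta|$ and $e_{1}=\nabla\beta/h$. Then $b$ and $\psi$ are real, which means $C_{112}=C_{222}=0$. Also $Db$ is real. This follows from \eqref{int} and analyticity if $\psi\not\equiv0$, and from \eqref{GC} if $\psi\equiv0$. Thus
$$
e_{2}h=h\langle\nabla_{e_{1}}e_{1},e_{2}\rangle=\nabla^{2}\beta(e_{1},e_{2})=0 .
$$
Hence $e_{1}=\nabla\tau_{1}$ for a function $\tau_{1}$, and $h=h(\tau_{1})$. The Codazzi equation $(\nabla_{e_{2}}C)_{122}=(\nabla_{e_{1}}C)_{222}$ gives $e_{2}(C_{122})=0$. By \eqref{W}, $Dw$ is real, so $w=h'+h\operatorname{div}e_{1}$ depends only on $\tau_{1}$. Then so does $\operatorname{div}e_{1}$, and the metric has the required form. This proves Lemma \ref{lem:rot}.

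\begin{lemma}\label{lem:killing}
Let $x$ be $\kappa$-Willmore. A vector field on a small disc in $M$ whose flow preserves the metric and $C$ extends to such a field on $M$.
\end{lemma}
Proof. Let $\phi_{a}$ be the local flow. By the fundamental theorem, $x\circ\phi_{a}=T_{a}\circ x$ for holomorphic isometries $T_{a}$. They depend smoothly on $a$, being determined by the image of one unitary frame. The Killing field $dT_{a}/da|_{a=0}$ is tangent to $x$ on an open set, hence on all of $M$ by analyticity. Its restriction to $M$ is the required field, which proves Lemma \ref{lem:killing}.

\section{The case with $\Im(\bar b^{3}\psi)\neq0$}
In this section, $x$ is $\kappa$-Willmore, and we work on a small open set where $\Im(\bar b^{3}\psi)\ne0$. By \eqref{int}, $Db=t\bar b\psi$ for a real function $t$. We put
$$
n=|b|^{2},\qquad y=\frac{4\bar b\psi}{b^{2}},\qquad \partial=\frac{E}{b}.
$$
These do not depend on the frame, and $\Im y\neq0$. We have $\partial\beta=1$, and \eqref{GC} and \eqref{W} give
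\begin{align}
&\partial n=\frac{tny+w}{4},\qquad \partial w=-ny-n-\varepsilon,\label{nw}\\
&\bar\partial y=\frac{y}{4}\Big(t\bar y+t-\frac{2w}{n}\Big).\label{y}
\end{align}
Differentiating $Db=t\bar b\psi$, we find $\bar DDb=\bar b\psi\bar Dt+t^{2}(b|\psi|^{2}+\bar b^{2}\psi/4)$. We compare this with \eqref{int} and take the conjugate, to get
\begin{equation}\label{t}
\partial t=-\frac{(t^{2}+4)(y+1)}{4}+\frac{4\delta}{n\bar y}.
\end{equation}
Let us write $t=2\tan\gamma$ with $|\gamma|<\pi/2$, and $c=\cos\gamma$, $s=\sin\gamma$.

\begin{lemma}\label{lem:coord}
There are local coordinates $(u,\sigma)$, with $u=-\beta/2$, and real functions $\vartheta,k,a_{1},a_{2}$ of $\sigma$ alone, such that
\begin{align}
&\partial=-\frac12\frac{\partial}{\partial u}+\frac{ny}{2c}\frac{\partial}{\partial\sigma},
\qquad \gamma=u+\vartheta,\label{del}\\
&n=a_{1}c-a_{2}s-\varepsilon,\qquad w=-2n_{u},\label{n}\\
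&\vartheta'=k,\qquad a_{1}'=ka_{2},\qquad a_{2}'=-1-ka_{1},\label{a}\\
&m:=c+kn=\frac{4\delta c^{3}}{n|y|^{2}}.\label{m}
\end{align}
\end{lemma}
Proof. Let $\omega$ be the real one-form with $\omega(\partial)=ny/(2c)$. It is independent of $du$, because $\Im y\ne0$. We define $\vartheta=\gamma-u$ and $Z=(n+\varepsilon+iw/2)e^{-iu}$, and we define $k$ by \eqref{m}. By \eqref{t},
$$
\partial\vartheta=-\frac y2+\frac{2\delta c^{2}}{n\bar y}=k\,\omega(\partial).
$$
By \eqref{nw}, $\partial Z=e^{-iu}ny(t-2i)/4$, and $\bar\partial Z$ is the same expression with $\bar y$ in place of $y$. Since $t-2i=-2ie^{i\gamma}/c$, we obtain
$$
d\vartheta=k\omega,\qquad dZ=-ie^{i\vartheta}\omega .
$$
The exterior derivative of the second formula gives $d\omega=0$. Hence $\omega=d\sigma$, and $\vartheta$, $k$, $Z$ are functions of $\sigma$. The function $a_{1}+ia_{2}=Ze^{-i\vartheta}$ satisfies \eqref{a} and $n+\varepsilon+iw/2=(a_{1}+ia_{2})e^{i\gamma}$. This proves Lemma \ref{lem:coord}.

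\begin{lemma}\label{lem:delta0}
If $\delta=0$, then $\rho=\kappa=0$ and $\Psi\equiv0$ on $M$.
\end{lemma}
Proof. By \eqref{n} and \eqref{m}, $(1+ka_{1})c-ka_{2}s-k\varepsilon$ vanishes identically in $u$. Therefore $k\ne0$, $a_{2}=0$ and $\varepsilon=0$. The equations $\delta=\varepsilon=0$ mean $\rho=\kappa=0$. By \eqref{n}, $w=tn$, so that $\Psi=(tn-w)\psi=0$. Analyticity now gives Lemma \ref{lem:delta0}.
\medskip

Next, suppose that $\delta\neq0$. Then $m\neq0$, and \eqref{m} determines $|y|$. The remaining unknown is $U=\Re(n^{2}y/c)$.

\begin{lemma}\label{lem:U}
If $\delta\ne0$, then
\begin{equation}\label{U}
U_{u}=R_{1},\qquad U_{\sigma}+LU=R_{2},
\end{equation}
where
\begin{gather*}
L=\frac{k'n}{m}+\frac{2ks}{c},\qquad
R_{1}=-6\delta sn-\frac{2\delta k'n^{3}c}{m^{2}},\\
R_{2}=\frac n2\Big(\frac{m_{u}}{m}+\frac sc\Big)-\frac32n_{u}.
\end{gather*}
\end{lemma}
Proof. By \eqref{n} and \eqref{a}, we have $n_{\sigma}=s$ and $m_{\sigma}=k'n$. In the coordinates $(u,\sigma)$, \eqref{y} becomes
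$$
-y_{u}+\frac{n\bar y}{c}y_{\sigma}=\frac sc(|y|^{2}+y)+\frac{2n_{u}}{n}y .
$$
With $Y=n^{2}y/c$, this can be written in the two equivalent forms
$$
Y_{u}=\frac{n^{4}\bar y}{c^{2}}\Big(\frac yn\Big)_{\sigma},\qquad
\Big(\frac ny\Big)_{\sigma}=-\frac{c}{|y|^{2}}\frac{Y_{u}}{Y}.
$$
We take their real parts and use $|y|^{2}=4\delta c^{3}/(nm)$ and $|Y|^{2}=4\delta n^{3}c/m$. The result is
$$
U_{u}=\frac{2\delta n^{5}}{c^{2}}\Big(\frac{c^{3}}{n^{3}m}\Big)_{\sigma},\qquad
\Big(\frac{mU}{c^{2}}\Big)_{\sigma}
=-\frac{nm}{2c^{2}}\Big(\frac{3n_{u}}{n}-\frac sc-\frac{m_{u}}{m}\Big).
$$
Expanding the derivatives, we obtain Lemma \ref{lem:U}.

\begin{lemma}\label{lem:exc}
If $\delta\ne0$, then on some interval of $\sigma$ we have
$$
a_{2}=0,\qquad ka_{1}=-1,\qquad 3\delta\varepsilon k^{2}=1 .
$$
\end{lemma}
Proof. The integrability condition of \eqref{U} is
\begin{equation}\label{comp}
L_{u}U=(R_{2})_{u}-(R_{1})_{\sigma}-LR_{1}.
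\end{equation}
If $k\equiv0$, then $L=0$ and $m=c$, and \eqref{comp} reads $4\delta s^{2}+a_{1}c-a_{2}s=0$. This cannot hold identically in $u$. We may therefore restrict $\sigma$ to an interval on which $k\ne0$ and on which each of the functions $\varepsilon\pm a_{2}$ vanishes everywhere or nowhere. They do not both vanish. Otherwise $\varepsilon=a_{2}=0$, so $ka_{1}=-1$ by \eqref{a}, and $m\equiv0$.

Choose $\iota=\pm1$ with $\varepsilon+\iota a_{2}\ne0$. The formulas of Lemma \ref{lem:coord} define $\gamma$, $n$ and $m=c+kn$ for all real $u$. On the curve $\ell=\{\gamma=\iota\pi/2\}$ of the $(u,\sigma)$-plane, we have
$$
c=0,\quad s=\iota,\quad n=-(\varepsilon+\iota a_{2}),\quad n_{u}=-\iota a_{1},\quad m=kn\ne0 .
$$
Near $\ell$, both $c^{2}L_{u}$ and $c^{2}$ times the right side of \eqref{comp} are smooth, and $c^{2}L_{u}=2k$ on $\ell$. Hence \eqref{comp} expresses $U$ as a rational function of $e^{iu}$, with coefficients smooth in $\sigma$, and this extension of $U$ is smooth near $\ell$. It still satisfies \eqref{U}, because for each fixed $\sigma$ these equations are identities between rational functions of $e^{iu}$.

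We write the second equation of \eqref{U} as
$$
c\Big(U_{\sigma}+\frac{k'n}{m}U-\frac{nm_{u}}{2m}+\frac32n_{u}\Big)=s\Big(\frac n2-2kU\Big).
$$
This equation and its derivative in $u$, with $m_{u}=kn_{u}-s$, give on $\ell$
$$
4kU=n,\qquad kU_{\sigma}+k'U=2k^{2}U_{u}-\frac32kn_{u}-\frac s2 .
$$
The field $\partial/\partial\sigma-k\,\partial/\partial u$ is tangent to $\ell$. Applying it to $4kU=n$, we get
$$
4(kU_{\sigma}+k'U)-4k^{2}U_{u}=s-kn_{u}.
$$
Therefore $4k^{2}U_{u}=3s+5kn_{u}$ on $\ell$. Since $U_{u}=R_{1}=-6\delta sn$ there, we arrive at
\begin{equation}\label{key}
24\delta k^{2}(\varepsilon+\iota a_{2})=3-5ka_{1}.
\end{equation}

Suppose that $\varepsilon-\iota a_{2}\equiv0$. Then $a_{2}$ is a non-zero constant, and $ka_{1}=-1$ by \eqref{a}. By \eqref{key}, $k$ is constant. Hence $ka_{2}=a_{1}'=0$, a contradiction. Thus \eqref{key} holds for both signs, and $a_{2}=0$. Now \eqref{a} and \eqref{key} give the other two formulas of Lemma \ref{lem:exc}.
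\medskip

These lemmas settle all cases except that of Willmore surfaces in $\C^{2}$.

\begin{theorem}\label{thm:nonflat}
Let $(\rho,\kappa)\ne(0,0)$, and let $x:M\to\overline{M}[4\rho]$ be a non-minimal Lagrangian $\kappa$-Willmore immersion. Then $M$ carries a non-zero Killing field preserving $C$. Unless $\kappa$ lies strictly between $2\rho$ and $3\rho$, the immersion is rotational and is given by a solution of \eqref{ODE}.

In particular, a Lagrangian surface in $\C P^{2}$ or $\C H^{2}$ which is critical for one of $W$, $W^{+}$, $W^{-}$ is minimal or rotational.
\end{theorem}
Proof. If $\Im(\bar b^{3}\psi)\equiv0$, we apply Lemma \ref{lem:rot}, and then Lemma \ref{lem:killing} to $\partial/\partial\tau_{2}$. Otherwise, Lemmas \ref{lem:delta0} and \ref{lem:exc} show that
$$
(\kappa-2\rho)(3\rho-\kappa)=\delta\varepsilon>0
$$
and that $k,a_{1},a_{2}$ are constant on an open set. By \eqref{n}, \eqref{m} and \eqref{comp}, $n$ and $y$ are functions of $\gamma$ there. The flow of $\partial/\partial\sigma-k\,\partial/\partial u$ therefore preserves $n$, $y$ and, by \eqref{del}, the field $\partial$. It preserves the metric and $C$, because
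$$
\langle\partial,\partial\rangle=0,\quad \langle\partial,\bar\partial\rangle=\frac1{2n},\quad
C(\partial,\partial,\partial)=\frac{y}{4n},\quad C(\partial,\partial,\bar\partial)=\frac1{4n}.
$$
Lemma \ref{lem:killing} completes the proof of Theorem \ref{thm:nonflat}.

\section{The case with $\Psi=0$}
In this section, $\rho=\kappa=0$, and $\Omega$ is a simply connected domain in the $z$-plane. Let $(\ ,\ )$ be the Hermitian product of $\C^{2}$, linear in the first variable, and put $j(X_{1},X_{2})=i(-\bar X_{2},\bar X_{1})$. The map $j$ is antilinear, commutes with $SU(2)$, and satisfies $j^{2}=-1$ and $(X,jX)=0$.

We first recall the spinor representation of \cite{hr,aiyama}. A map $x:\Omega\to\C^{2}$ is a conformal Lagrangian immersion if and only if $(x_{z},x_{\bar z})=0$ and $|x_{z}|=|x_{\bar z}|\neq0$. This means that
\begin{equation}\label{spin}
dx=e^{i\theta}(S\,dz+jS\,d\bar z)
\end{equation}
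for a real function $\theta$ and a map $S:\Omega\to\C^{2}\setminus\{0\}$. Since $1-j$ is invertible, the right side of \eqref{spin} is closed if and only if $S_{\bar z}=i\theta_{z}\,jS$, that is,
\begin{equation}\label{dirac}
(S_{1})_{\bar z}=\theta_{z}\bar S_{2},\qquad (S_{2})_{\bar z}=-\theta_{z}\bar S_{1}.
\end{equation}
Then $\Lambda=2|S|^{2}$ and $x_{z\bar z}=i(\theta_{\bar z}x_{z}+\theta_{z}x_{\bar z})$, so we may take $\beta=2\theta$. Moreover, $(S_{z},S)=\Lambda_{z}/2$ and $\Lambda^{3/2}\psi=-i(x_{zz},x_{\bar z})=-i(S_{z},jS)$. Hence the unit vector $\nu=S/|S|$, which has weight one, satisfies
\begin{equation}\label{nu}
\begin{aligned}
D\nu&=2i\psi\,j\nu, &\qquad \bar D\nu&=\tfrac i2b\,j\nu,\\
D(j\nu)&=\tfrac i2\bar b\,\nu, & \bar D(j\nu)&=2i\bar\psi\,\nu .
\end{aligned}
\end{equation}
At each point of $\Omega$, we define a symmetric complex bilinear form $P$ on $\C^{2}$ by
\begin{equation}\label{P}
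P(\nu,\nu)=b^{2},\qquad P(\nu,j\nu)=-\frac i2w,\qquad P(j\nu,j\nu)=\bar b^{2}.
\end{equation}
It is real, in the sense that $P(jX,jY)=\overline{P(X,Y)}$.

\begin{lemma}\label{lem:P}
The form $P$ is constant if and only if $x$ is Willmore and $\Psi\equiv0$.
\end{lemma}
Proof. By \eqref{GC} and \eqref{nu}, we have
\begin{gather*}
(DP)(\nu,\nu)=2\Psi,\qquad (DP)(j\nu,j\nu)=0,\\
(DP)(\nu,j\nu)=-\frac i2\big(Dw+4\bar b^{2}\psi+|b|^{2}b\big).
\end{gather*}
Since $P$ is real, $DP=0$ implies $\bar DP=0$. Hence Lemma \ref{lem:P} follows from Lemma \ref{lem:basic}.

\begin{lemma}\label{lem:rep}
Let $(p,q):\Omega\to\C^{2}\setminus\{0\}$ be a solution of
\begin{equation}\label{pq}
p_{\bar z}=|q|^{2}\bar q,\qquad q_{\bar z}=-|p|^{2}\bar p .
\end{equation}
Then the equations
\begin{equation}\label{rep}
\begin{aligned}
d\theta&=2(pq\,dz+\bar p\bar q\,d\bar z),\\
dx&=e^{i\theta}\big(p^{2}dz-i\bar q^{2}d\bar z,\ q^{2}dz+i\bar p^{2}d\bar z\big)
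\end{aligned}
\end{equation}
are integrable, and $x$ is a non-minimal conformal Lagrangian Willmore immersion with $\Psi\equiv0$. Up to a unitary transformation and a homothety, every such immersion of $\Omega$ is obtained in this way.
\end{lemma}
Proof. Let $P_{0}$ be the constant real form with $P_{0}(X,X)=8X_{1}X_{2}$. We have $b^{2}=2\theta_{z}^{2}/|S|^{2}$ and $w=4\theta_{z\bar z}/|S|^{2}$. By \eqref{P}, the equation $P=P_{0}$ is therefore equivalent to
\begin{equation}\label{P0}
\theta_{z}^{2}=4S_{1}S_{2},\qquad \theta_{z\bar z}=2(|S_{2}|^{2}-|S_{1}|^{2}).
\end{equation}
If \eqref{pq} holds, then $(pq)_{\bar z}=|q|^{4}-|p|^{4}$ is real, so $\theta$ exists. The map $S=(p^{2},q^{2})$ satisfies \eqref{dirac} and \eqref{P0}. Hence $x$ exists and $P=P_{0}\neq0$, and Lemma \ref{lem:P} gives the first assertion.

Conversely, let $x$ be a non-minimal Lagrangian Willmore immersion with $\Psi\equiv0$. Then $P$ is a non-zero constant. The real symmetric forms make up a three-dimensional space on which $SU(2)$ acts as the rotation group. Thus, after a unitary transformation and a homothety, $P=P_{0}$.

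The map $(p,q)\mapsto(p^{2},q^{2},2pq)$ is a covering of the punctured cone $\{X_{3}^{2}=4X_{1}X_{2}\}\setminus\{0\}$ by $\C^{2}\setminus\{0\}$. By \eqref{P0}, we can therefore write $(S_{1},S_{2},\theta_{z})=(p^{2},q^{2},2pq)$ on $\Omega$. Put $A_{1}=p_{\bar z}-|q|^{2}\bar q$ and $A_{2}=q_{\bar z}+|p|^{2}\bar p$. Then \eqref{dirac} and \eqref{P0} give
$$
pA_{1}=qA_{2}=qA_{1}+pA_{2}=0 .
$$
Hence $A_{1}=A_{2}=0$, which proves Lemma \ref{lem:rep}.
\medskip

Let $\Sigma$ be the Riemann sphere with the metric $|d\zeta|^{2}/(1+|\zeta|^{4})$, for which $\zeta\mapsto-1/\zeta$ is an isometry. A map $\zeta:\Omega\to\Sigma$ is harmonic if and only if
\begin{equation}\label{harm}
\zeta_{z\bar z}=\frac{2|\zeta|^{2}\bar\zeta}{1+|\zeta|^{4}}\,\zeta_{z}\zeta_{\bar z}.
\end{equation}
We call $\zeta$ \emph{nowhere holomorphic} if the $(0,1)$-part of $d\zeta$ has no zero.

\begin{lemma}\label{lem:harm}
The formulas
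\begin{equation}\label{zeta}
\zeta=\frac qp,\qquad
(p^{2},\,pq,\,q^{2})=-\frac{\overline{\zeta_{\bar z}}}{1+|\zeta|^{4}}\,(1,\,\zeta,\,\zeta^{2})
\end{equation}
give a bijection between the nowhere vanishing solutions $\pm(p,q)$ of \eqref{pq} and the nowhere holomorphic harmonic maps $\zeta:\Omega\to\Sigma$.
\end{lemma}
Proof. The substitution $(p,q,\zeta)\mapsto(q,-p,-1/\zeta)$ preserves \eqref{pq}, \eqref{harm} and \eqref{zeta}. It is therefore enough to compute where $p\ne0$. For any nowhere holomorphic $\zeta$, \eqref{zeta} defines $\pm(p,q)$ on $\Omega$, by the covering used above.

If $\zeta=q/p$ and the first equation of \eqref{pq} holds, then the second one is equivalent to $\zeta_{\bar z}=-\bar p^{2}(1+|\zeta|^{4})$, which is \eqref{zeta}. On the other hand, differentiating this relation in $z$ gives
$$
2\bar p\,\big((\bar p)_{z}-|q|^{2}q\big)
=-\frac{1}{1+|\zeta|^{4}}\Big(\zeta_{z\bar z}-\frac{2|\zeta|^{2}\bar\zeta}{1+|\zeta|^{4}}\zeta_{z}\zeta_{\bar z}\Big).
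$$
Thus, under \eqref{zeta}, the first equation of \eqref{pq} is equivalent to \eqref{harm}. This proves Lemma \ref{lem:harm}.
\medskip

By Lemmas \ref{lem:rot} and \ref{lem:delta0}, a non-minimal Lagrangian Willmore surface in $\C^{2}$ is rotational or satisfies $\Psi\equiv0$. Together with Lemmas \ref{lem:rep} and \ref{lem:harm}, this proves the classification in the flat case.

\begin{theorem}\label{thm:flat}
Let $x:M\to\C^{2}$ be a Lagrangian Willmore immersion. Then at least one of the following holds.
\begin{enumerate}
\item[(1)] $x$ is minimal.
\item[(2)] $x$ is rotational, and is given by a solution of \eqref{ODE} with $\rho=\varepsilon=0$.
\item[(3)] Up to a unitary transformation and a homothety, $x$ is given on every simply connected coordinate domain by \eqref{rep} and \eqref{zeta}, where $\zeta$ is a nowhere holomorphic harmonic map into $\Sigma$.
\end{enumerate}
Conversely, minimal Lagrangian immersions are Willmore, and all data as in $(2)$ or $(3)$ define Lagrangian Willmore immersions.
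\end{theorem}

\begin{remark}
The map $\zeta=\bar z$ gives the Whitney sphere $x=-(z,i\bar z)/(1+i|z|^{2})$, whose metric is $2|dz|^{2}/(1+|z|^{4})$. The map $\zeta=e^{i\Im z}$ gives the Clifford torus. By the Cauchy--Kovalevskaya theorem for \eqref{harm}, the family (3) depends on arbitrary analytic functions of one variable. The metric of $\Sigma$ is also one of the sausage metrics of Fateev, Onofri and Zamolodchikov \cite{foz}.
\end{remark}

\section{Closed Lagrangian Willmore surfaces}
In this section, $M$ is closed. We begin with the non-flat case.

\begin{theorem}\label{thm:closednonflat}
Let $\rho\neq0$, and let $x:M\to\overline{M}[4\rho]$ be a non-minimal Lagrangian $\kappa$-Willmore immersion, for any $\kappa$. Then $M$ is a sphere or a torus. If $M$ is a sphere and $x$ is critical for $W^{-}$, then $x$ is a Whitney sphere.
\end{theorem}
Proof. By Theorem \ref{thm:nonflat}, $M$ has a non-zero Killing field preserving $C$. Hence its genus is at most one.

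Let $M$ be a sphere and $\kappa=2\rho$, so that $\delta=0$. At a zero of the Killing field, we take a complex coordinate $z$ in which the flow consists of rotations. The Taylor series of $\psi$ then contains only monomials $z^{l}\bar z^{l+3}$. If $\psi\not\equiv0$, it follows that $\bar D\bar D\psi$ vanishes to lower order than $\psi$. This contradicts
$$
4\bar D\bar D\psi=-(\bar b^{2}+4b\bar\psi)\psi,
$$
which holds by \eqref{GC} and \eqref{int}. Hence $\psi\equiv0$, and the ellipse of curvature is everywhere a circle. The only closed orientable non-minimal Lagrangian surfaces with this property are the Whitney spheres \cite{cu95,castro}. This proves Theorem \ref{thm:closednonflat}.

\begin{theorem}\label{thm:closedflat}
Every closed Lagrangian Willmore surface in $\C^{2}$ satisfies $\Psi\equiv0$. Hence it belongs to the family $(3)$ of Theorem \ref{thm:flat}, and $(\Delta\beta)^{2}+4|H|^{4}$ is a positive constant.
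\end{theorem}
Proof. A closed surface in $\C^{2}$ is not minimal. Suppose that $\Psi\not\equiv0$. By Lemmas \ref{lem:rot} and \ref{lem:delta0}, $x$ is rotational. By Lemma \ref{lem:killing}, the field $\partial/\partial\tau_{2}$ of one chart extends to a Killing field $V$ on $M$. The component $V_{1}=\langle V,\bar E\rangle$ has weight $-1$, and $\bar DV_{1}=0$. By Lemma \ref{lem:Psi}, $A=V_{1}^{3}\Psi$ is a holomorphic function on $M$, hence a non-zero constant. In particular, $V_{1}$ has no zero.

In the chart, $b$ is real and $V_{1}=ir/2$. Therefore \eqref{Psi} gives
$$
D\Big(\frac{w^{2}+4|b|^{4}}{\bar V_{1}}\Big)=\frac{8\bar b^{2}\Psi}{\bar V_{1}}
=-8A\frac{|b|^{2}}{|V_{1}|^{4}} .
$$
By analyticity, this holds on $M$. The left side is a divergence, so integration over $M$ yields $b\equiv0$, a contradiction. Thus $\Psi\equiv0$, and Theorem \ref{thm:closedflat} follows from Lemmas \ref{lem:Psi}, \ref{lem:rep} and \ref{lem:harm}.
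\medskip

We now construct tori. Put $z=u+iv$ and $\zeta=e^{F}$, $F=f+i\phi$. Then \eqref{harm} becomes, with the Euclidean operators of the $(u,v)$-plane,
\begin{equation}\label{fphi}
\Delta f=\tanh(2f)\,(|\nabla f|^{2}-|\nabla\phi|^{2}),\qquad
\Delta\phi=2\tanh(2f)\,\nabla f\cdot\nabla\phi ,
\end{equation}
and \eqref{rep} and \eqref{zeta} give
\begin{equation}\label{theta}
\theta_{u}=\frac{\phi_{v}-f_{u}}{\cosh2f},\qquad
\theta_{v}=-\frac{f_{v}+\phi_{u}}{\cosh2f}.
\end{equation}

\begin{lemma}\label{lem:bif}
For small $|t|$, there is a continuous family of smooth solutions of \eqref{fphi} of the form
$$
f=f_{t}(\xi,\eta),\qquad \phi=v+g_{t}(\xi,\eta),\qquad \xi=a(t)u,\quad \eta=\tfrac75v,
$$
with the following properties. The functions $f_{t}$ and $g_{t}$ are $2\pi$-periodic in both variables and even in $\xi$, while $f_{t}$ is even and $g_{t}$ is odd in $\eta$. Moreover, $a(0)=1/5$, and in the $C^{2}$ norm
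$$
f_{t}=t\cos\xi\cos\eta+o(t),\qquad g_{t}=o(t).
$$
\end{lemma}
Proof. We use the theorem of Crandall and Rabinowitz \cite{cr}. Let $\mathcal{F}(a,X)$ be a smooth map between Banach spaces with $\mathcal{F}(a,0)=0$ for real $a$. Suppose that the kernel of $\mathcal{F}_{X}(a_{0},0)$ is spanned by $X_{0}\neq0$, and that its range has codimension one and does not contain $\mathcal{F}_{aX}(a_{0},0)X_{0}$. Then $\mathcal{F}$ has a continuous curve of zeros $(a(t),tX_{0}+o(t))$ with $a(0)=a_{0}$.

The system \eqref{fphi} respects the stated parities. It therefore defines such a map, from the periodic pairs $X=(f,g)$ of class $C^{2,1/2}$ with these parities to those of class $C^{0,1/2}$. We have
$$
\mathcal{F}_{X}(a,0)(f,g)=(\Delta_{a}f+2f,\ \Delta_{a}g),\qquad
\Delta_{a}=a^{2}\partial_{\xi}^{2}+\tfrac{49}{25}\partial_{\eta}^{2}.
$$
The operator $\Delta_{a}$ is invertible on functions which are odd in $\eta$. For $a_{0}=1/5$, the function $\cos l_{1}\xi\cos l_{2}\eta$ lies in the kernel of $\Delta_{a_{0}}+2$ if and only if $l_{1}^{2}+49l_{2}^{2}=50$. The only solution in non-negative integers is $l_{1}=l_{2}=1$. Hence the kernel is spanned by $X_{0}=(\cos\xi\cos\eta,0)$, and the range is its $L^{2}$-orthogonal complement. Finally, $\mathcal{F}_{aX}(a_{0},0)X_{0}=-2a_{0}X_{0}$. The resulting solutions are smooth by elliptic regularity, which proves Lemma \ref{lem:bif}.
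\medskip

For small $|t|$ we have $F_{\bar z}\ne0$, so Theorem \ref{thm:flat} gives a Lagrangian Willmore immersion $x^{t}:\C\to\C^{2}$.

\begin{lemma}\label{lem:close}
There are arbitrarily small $t>0$ for which $x^{t}$ is doubly periodic.
\end{lemma}
Proof. Put $T_{1}=2\pi/a(t)$ and $T_{2}=10\pi/7$. By \eqref{theta}, $d\theta$ has the periods $T_{1}$ and $iT_{2}$, and $\theta_{v}$ is odd in $v$. Hence
$$
\theta(z+iT_{2})=\theta(z),\qquad \theta(z+T_{1})=\theta(z)+\Theta(t),
$$
where $\Theta$ is continuous and $\Theta(0)=10\pi$. Moreover, $\zeta(z+iT_{2})=e^{iT_{2}}\zeta(z)$ and $\zeta(z+T_{1})=\zeta(z)$. By \eqref{rep} and \eqref{zeta}, there are constant vectors $c_{1},c_{2}$ with
$$
x^{t}(z+T_{1})=e^{i\Theta(t)}x^{t}(z)+c_{1},\qquad x^{t}(z+iT_{2})=Gx^{t}(z)+c_{2},
$$
where $G=\operatorname{diag}(e^{-iT_{2}},e^{iT_{2}})$.

The matrix $G$ has order seven, and $G-I$ is invertible. After a translation of $\C^{2}$, we may assume that $c_{2}=0$. Computing $x^{t}(z+T_{1}+iT_{2})$ in two ways, we get $Gc_{1}=c_{1}$, so $c_{1}=0$. Thus $x^{t}$ is doubly periodic whenever $\Theta(t)/\pi$ is rational. On any interval $(0,t_{0})$, either $\Theta\equiv10\pi$, or $\Theta/\pi$ takes a rational value by the intermediate value theorem. This proves Lemma \ref{lem:close}.

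\begin{theorem}\label{thm:tori}
There are infinitely many immersed Lagrangian Willmore tori in $\C^{2}$, pairwise inequivalent under M\"obius transformations, none of which is invariant under a one-parameter group of M\"obius transformations of $\R^{4}\cup\{\infty\}$.
\end{theorem}
Proof. Consider the tori of Lemma \ref{lem:close}. On a surface in $\R^{4}$ without umbilics, the quotient of the normal curvature by $|H|^{2}-K$ is a M\"obius invariant, up to the sign fixed by the orientations. On a Lagrangian surface, the normal curvature is $\pm K$. Hence $\Xi=K/(|H|^{2}-K)$ is such an invariant.

Since $\nu_{2}/\nu_{1}=e^{2F}$, \eqref{nu} gives $4|\psi|/|b|=|F_{z}|/|F_{\bar z}|$. By \eqref{GC} and Lemma \ref{lem:bif}, we have in the $C^{1}$ norm
$$
\Xi=\frac{|F_{\bar z}|^{2}-|F_{z}|^{2}}{|F_{\bar z}|^{2}+|F_{z}|^{2}}
=\frac{2(f_{v}\phi_{u}-f_{u}\phi_{v})}{|\nabla f|^{2}+|\nabla\phi|^{2}}
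=\frac25\,t\sin\xi\cos\eta+o(t).
$$

A one-parameter group of M\"obius symmetries induces a conformal vector field on the torus which annihilates $\Xi$. This field is not zero, because the fixed set of the group lies in a round two-sphere, in which a torus cannot be immersed. It is therefore a non-zero constant field in the $z$-plane. For small $t>0$, no such field annihilates $\Xi$.

Finally, $\max|\Xi|$ is positive and tends to zero with $t$. Hence it takes infinitely many values, and Theorem \ref{thm:tori} is proved.

\begin{remark}
Theorem \ref{thm:closedflat} reduces the study of closed Lagrangian Willmore surfaces in $\C^{2}$ to the period problem for \eqref{rep}. We do not decide whether this problem has a solution of genus at least two, nor do we list the solutions of \eqref{ODE} which close up.
\end{remark}

\end{document}
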